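\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Central Stability of Self-Injective Rings and $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring is centrally stable if its center maps onto the center of each of its homomorphic images. We first show that tensor products of centrally stable unital algebras are centrally stable, which answers a question of Bre\v sar and Gogi\'c. We then determine the largest commutator $[a,x]$ that can be formed with a given element $a$ of a regular right self-injective ring, and deduce that all such rings are centrally stable; Goodearl proved this for Type $\mathrm I_f$ in 1978. Finally, we determine all centrally stable separable $C^*$-algebras. A separable unital $C^*$-algebra $A$ is centrally stable if and only if it is weakly central and has a closed ideal $N$ such that $A/N$ is a finite product of homogeneous $C^*$-algebras and every ideal of $A$ contained in $N$ is closed.
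\end{abstract}

\keywords{Centrally stable algebra, center, tensor product, regular self-injective ring, rank of a commutator, weakly central $C^*$-algebra, non-closed ideal}
\subjclass[2020]{16U70, 16E50, 16D50, 46L05, 46H10}
\maketitle

\section{Introduction}

Let $A$ be a ring with center $Z(A)$, and let $I$ be an ideal of $A$. Central elements of $A$ stay central in $A/I$, but $A/I$ may have others. In 1941, Calkin \cite{C} showed that no new central elements appear when $A$ is the algebra of bounded operators on a separable Hilbert space, whether or not $I$ is closed. Thirty years later, Vesterstr\o m \cite{V} settled the case of closed ideals in an arbitrary unital $C^*$-algebra $A$. He proved that $Z(A/I)=(Z(A)+I)/I$ for all \emph{closed} ideals $I$ if and only if $A$ is \emph{weakly central}, meaning that distinct maximal ideals of $A$ have distinct intersections with $Z(A)$. Bre\v sar and Gogi\'c \cite{BG} asked for similar descriptions in other settings, and introduced the following notion.

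\begin{definition}
A ring or algebra $A$ is \emph{centrally stable} if $Z(A/I)=(Z(A)+I)/I$ for every ideal $I$ of $A$.
\end{definition}

Here and below, ideals are two-sided and are not assumed to be closed.

The main result of \cite{BG} describes the centrally stable finite-dimensional unital algebras over a perfect field. In infinite dimension, the closest earlier results known to us are the following. Goodearl \cite{G1} proved that regular right self-injective rings of Type $\mathrm I_f$ are centrally stable. The algebra of all linear operators on a vector space was treated in \cite{BG}. The commutator estimates of Ber and Sukochev \cite{BS} extend Calkin's theorem to all von Neumann algebras. For general $C^*$-algebras, the theory that grew out of Vesterstr\o m's theorem (see \cite{M,AG}) deals with closed ideals.

The paper has three further sections. Section \ref{s2} characterizes central stability by an averaging property. It follows that the tensor product of two centrally stable unital algebras is centrally stable. This was left open in \cite[Section 3]{BG}, where the opposite answer was expected.

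In Section \ref{s3}, we show that \emph{every} regular right self-injective ring is centrally stable. In fact, each element $a$ can be written as $z+u[a,x]v$ with $z$ central. This comes from an exact description of the largest commutator $[a,x]$. For von Neumann's irreducible continuous rings, it reads
$$\max_x\rk [a,x]=\min\Big\{1,\ 2\inf_{z\ \mathrm{central}}\rk(a-z)\Big\}.$$

Section \ref{s4} returns to the setting of Calkin and Vesterstr\o m and contains our main result. Let $A$ be a separable unital $C^*$-algebra, and let $N$ be the intersection of the kernels of its finite-dimensional irreducible representations. We prove that $A$ is centrally stable if and only if it is weakly central, $A/N$ is a finite product of homogeneous $C^*$-algebras, and every ideal of $A$ inside $N$ is closed. Central stability is unaffected by unitization, so this determines all centrally stable separable $C^*$-algebras. The key step shows that every non-closed ideal of a separable $C^*$-algebra gives rise to a nonzero central nilpotent element in some quotient.

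\section{Remarks on Averaging and Tensor Products}\label{s2}

We write $[x,y]=xy-yx$, and $\Id(X)$ for the ideal generated by $X$. As observed in \cite[Proposition 2.1]{BG}, $A$ is centrally stable if and only if
\begin{equation}\label{crit}
a\in Z(A)+\Id([a,A])\quad\text{for all } a\in A.
\end{equation}
Central stability passes to homomorphic images and finite direct products, and a non-unital algebra is centrally stable exactly when its unitization is \cite[Propositions 2.14--2.16]{BG}.

By an \emph{averaging operator} on a unital ring $A$ we mean a map of the form
$$E(y)=\sum_{i=1}^n u_iyv_i,\quad\text{where}\quad \sum_{i=1}^n u_iv_i=1.$$
These maps fix $Z(A)$ pointwise and are closed under composition. The next proposition is an algebraic counterpart of Magajna's description of weakly central $C^*$-algebras \cite{M}.

\begin{proposition}\label{av}
For a unital ring $A$, the following conditions are equivalent:
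\begin{enumerate}
\item[{\rm (i)}] $A$ is centrally stable.
\item[{\rm (ii)}] Each element of $A$ is sent into $Z(A)$ by some averaging operator.
\item[{\rm (iii)}] Each finite subset of $A$ is sent into $Z(A)$ by some averaging operator.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\implies$(ii). By \eqref{crit}, $a=z+\sum_i u_i[a,x_i]v_i$ with $z\in Z(A)$. Then $E(y)=y-\sum_i u_i[y,x_i]v_i$ is an averaging operator and $E(a)=z$.

(ii)$\implies$(iii). If $E$ sends $a_1,\dots,a_{m-1}$ into $Z(A)$ and $E'$ sends $E(a_m)$ into $Z(A)$, then $E'\circ E$ sends $a_1,\dots,a_m$ into $Z(A)$.

(iii)$\implies$(i). Every averaging operator satisfies $a-E(a)=\sum_i[a,u_i]v_i\in\Id([a,A])$, so \eqref{crit} holds.
\end{proof}

\begin{theorem}\label{tens}
Let $A$ and $B$ be nonzero unital algebras over a field. Then $A\otimes B$ is centrally stable if and only if both $A$ and $B$ are.
\end{theorem}

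\begin{proof}
The ``only if'' part is \cite[Proposition 3.2\,(a)]{BG}. Conversely, let $t=\sum_i a_i\otimes b_i$. Choose averaging operators $E$ on $A$ and $E'$ on $B$ such that all $E(a_i)$ and $E'(b_i)$ are central. Then $E\otimes E'$ is an averaging operator that sends $t$ into $Z(A\otimes B)$.
\end{proof}

The following example will be needed in Section \ref{s4}.

\begin{example}\label{hom}
A $C^*$-algebra is \emph{homogeneous} if its irreducible representations all have the same finite dimension $n$. A unital homogeneous $C^*$-algebra is the algebra of sections of a locally trivial $M_n(\C)$-bundle over a compact Hausdorff space \cite{F}. Take a finite partition of unity $\sum_l f_l^2=1$ subordinate to a trivializing cover, with local matrix units $e^l_{ij}$. The averaging operator
$$E(y)=\frac1n\sum_{l,i,j}(f_le^l_{ij})\,y\,(f_le^l_{ji})$$
is the normalized trace in each fiber, so its values are central. Hence the algebra is centrally stable.
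\end{example}

\section{Central Stability of Regular Self-Injective Rings}\label{s3}

In this section $R$ is a unital, von Neumann regular, right self-injective ring. We will prove the following theorem.

\begin{theorem}\label{si}
For every $a\in R$ there exist $x\in R$, $z\in Z(R)$, and a central idempotent $e$ such that $e[a,x]$ is invertible in $eR$ and
$$(1-e)[a,x]R\ \cong\ (1-e)(a-z)R\oplus(1-e)(a-z)R.$$
\end{theorem}

No commutator with $a$ can be larger. Indeed, $[a,y]=(a-z)y-y(a-z)$, so $[a,y]R$ embeds in $(a-z)R\oplus(a-z)R$ for every $y\in R$.

We identify $R$ with $\End(R_R)$, and write $P\lesssim Q$ if the module $P$ embeds in $Q$. We use the following facts from \cite[Chapters 1, 2 and 9]{G2}.
\begin{itemize}
\item The principal right ideals are the direct summands of $R_R$. They are closed under finite sums and intersections, and under kernels and images of homomorphisms between them.
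\item $R$ is semiprime and right nonsingular, its center is regular, and each right ideal is essential in a principal one. Each corner $pRp$ is regular and right self-injective.
\item An orthogonal family of central idempotents $f_i$ has a supremum $f$, and $fR\cong\prod_i f_iR$.
\item (General comparability.) For principal right ideals $P$ and $Q$, there is a central idempotent $e$ with $eP\lesssim eQ$ and $(1-e)Q\lesssim(1-e)P$.
\end{itemize}

We also need the known equality $Z(pRp)=Z(R)p$ (see \cite{Be}), whose proof we recall. Let $c\in Z(pRp)$ and $I=RpR$. If $\sum x_ipy_i=0$, then $t=\sum x_icy_i\in I$ satisfies $prt=cpr\sum x_ipy_i=0$ for all $r$, so $t=0$ by semiprimeness. Thus $\sum x_ipy_i\mapsto\sum x_icy_i$ is a bimodule map on $I$. Extend it by zero to the essential right ideal $I\oplus\mathrm{ann}(I)$. By injectivity it is left multiplication by some $z$. Nonsingularity shows that $z$ is central, and $zp=c$.

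\begin{lemma}\label{idem}
Let $K$ be a principal right ideal, and let $b\in B=\End(K)$ commute with all idempotents of $B$. Then there exist $w\in B$, $z\in Z(R)$, and a central idempotent $e\in R$ such that $[b,w]$ is invertible on $eK$ and $b=z$ on $(1-e)K$.
\end{lemma}

\begin{proof}
For an idempotent $q\in B$ and $y\in B$, the element $qy(1-q)$ is a difference of idempotents. Hence $q[b,y](1-q)=[b,qy(1-q)]=0$. It follows that every $c=[b,y]$ also commutes with all idempotents.

Write $cB=qB$ with $q$ idempotent, so that $c=qc=cq$. For $y'\in B$,
$$(1-q)y'c=(1-q)y'qc=c(1-q)y'q=0.$$
Thus $(1-q)Bq=0$, and $q$ is central by semiprimeness. If an idempotent $g\in qB$ satisfies $cg=0$, then $gc=0$ and so $g=gq=0$. Therefore $c$ is right invertible in $qB$ and has zero right annihilator there. That is, $c$ is invertible in $qB$.

Take a maximal orthogonal family of nonzero central idempotents $f_i\in B$ such that $[b,w_i]$ is invertible in $f_iB$ for some $w_i\in f_iB$. Let $f$ be its supremum and $w=(w_i)\in fB$. Then $[b,w]$ is invertible in $fB$. By maximality and the preceding paragraph, $(1-f)b$ is central. Finally, the map $Z(R)\to Z(B)$ is onto, and $f$ lifts to an idempotent because $Z(R)$ is regular.
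\end{proof}

Fix $a\in R$. Call a right ideal $S$ \emph{free for $a$} if the map $(s,t)\mapsto s+at$ is injective on $S\oplus S$. We use the same term for endomorphisms of any module. The idea of starting from a maximal free right ideal is taken from the vector space argument in \cite[Lemma 2.8]{BG}.

A \emph{frame} for $a$ is a pair $(S,K)$ of principal right ideals such that $S$ is free for $a$,
$$R=S\oplus aS\oplus K,\quad\text{and}\quad aK\subseteq S\oplus K.$$
Every free principal right ideal $S$ belongs to a frame: choose a complement $K_0$ of $S\oplus aS$ and set $K=\{y\in S\oplus K_0: ay\in S\oplus K_0\}$. Given a frame, we identify $aS$ with $S$ by means of $a$ and write
$$a=\begin{bmatrix}0&\beta&\gamma\\1&\alpha&0\\0&\mu&b\end{bmatrix}.$$
Reducing modulo $S\oplus aS$, we obtain the following extension principle.
\begin{itemize}
\item[$(*)$] If $T\subseteq K$ is free for $b$, then $S'=S\oplus T$ is free for $a$, and $S'\oplus aS'=S\oplus aS\oplus T\oplus bT$.
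\end{itemize}

\begin{lemma}\label{fr}
Let $(S,K)$ be a frame for $a$, and let $u:K\to S$, $v:S\to K$, $w:K\to K$ be homomorphisms. Then there is an $x\in R$ such that $[a,x]$ is, up to invertible factors on both sides, equal to $1\oplus1\oplus\sigma$, where
$$\sigma=(b-v\gamma)w-w(b-\mu u).$$
In particular, for every free principal right ideal $S$:
\begin{enumerate}
\item[{\rm (a)}] There is an $x$ with $[a,x]R\cong S\oplus S$.
\item[{\rm (b)}] If $S+aS+a^2S=R$, then some $[a,x]$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
For
$$x=\begin{bmatrix}0&1&u\\0&0&0\\0&v&vu+w\end{bmatrix}$$
we have
$$[a,x]=\begin{bmatrix}-1&\gamma v-\alpha-u\mu&\gamma vu+\gamma w-ub\\0&1&u\\-v&bv-v\alpha-vu\mu-w\mu&bvu-vub+[b,w]\end{bmatrix}.$$
From the third row, subtract $v$ times the first row and $bv-v\gamma v-w\mu$ times the second. The result is $(0,0,\sigma)$, and column operations then give $1\oplus1\oplus\sigma$.

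For (a), take $u,v,w$ to be zero. In (b), $\mu$ is surjective. Take $v=0$, $w=1$, and $u$ with $\mu u=1$, so that $\sigma=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{si}]
The conclusion holds for $R$ if it holds for $eR$ and $(1-e)R$, where $e$ is a central idempotent. So, finitely many times, we may assume that two given principal right ideals are comparable under $\lesssim$. We are done whenever we find an invertible $[a,x]$.

\smallskip
\emph{Step 1: reduction to $aK\subseteq S$.} By Zorn's Lemma there is a maximal free right ideal $S$. Essential extensions of free right ideals are free, so $S$ is principal. Choose a frame $(S,K)$.

Suppose $(1-q)bq\ne0$ for an idempotent $q\in\End(K)$. Then $(1-q)b$ is injective on some nonzero $T\subseteq qK$. Such a $T$ is free for $b$, and $(*)$ contradicts maximality. Hence $b$ commutes with all idempotents.

By Lemma \ref{idem}, we may assume that either some $[b,w]$ is invertible or $b$ is multiplication by some $z\in Z(R)$. In the first case, Lemma \ref{fr} with $u=0$ and $v=0$ gives an invertible commutator. In the second case, $(S,K)$ is also a frame for $a-z$. Replacing $a$ by $a-z$, we have $b=0$, that is, $aK\subseteq S$.

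\smallskip
\emph{Step 2: reduction to $aK=0$.} For $f:S\to K$, put $S_f=\{s+fs:s\in S\}$, and identify $S_f$ with $S$. We have $S_f\oplus K=S\oplus K$, and $a(s+fs)\equiv as$ modulo this right ideal. Hence $(S_f,K)$ is a frame. Since $ak=(\gamma k+f\gamma k)-f\gamma k$ for $k\in K$, the new frame has the same $\gamma$ and has $b=-f\gamma$.

Write $K=G\oplus H$ with $G=\ker\gamma$. The maps $f\gamma$ are exactly the endomorphisms of $K$ that vanish on $G$.

Suppose $G\lesssim H$, and take $j:G\to H$ and $j':H\to G$ with $j'j=1$. For $g\in G$ and $h\in H$, set
$$w(g+h)=jg+h,\qquad \theta_1(g+h)=j'h,\qquad\theta_2(g+h)=h.$$
Choose $f$ and $v$ with $f\gamma=\theta_2$ and $-(f+v)\gamma=\theta_1$. Applying Lemma \ref{fr} to $(S_f,K)$ with $u=0$ gives $\sigma=\theta_1w+w\theta_2$. This is the invertible map $g+h\mapsto g+j'h+h$, so we are done.

Suppose instead that $H\lesssim G$. Write $G=G_1\oplus K'$ with $G_1\cong H$, and choose $f$ so that $-f\gamma$ maps $H$ isomorphically onto $G_1$. By $(*)$, the pair $(S_f\oplus H,K')$ is a frame, and $aK'=0$.

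From now on we may therefore assume that $aK=0$. Consequently, $aR=aS+a^2S$.

\smallskip
\emph{Step 3: reduction to $S\cap aR=0$.} We may replace $S$ by any other complement of $K$ in $S\oplus K$, and this does not change $aS$. Put $D=aR\cap K$ and write
$$aR\cap(S\oplus K)=D\oplus P,\qquad K=D\oplus Q.$$
Since $P\cap K=0$, we may assume that $S=P\oplus P'$. By comparability, we may assume that there is an $f:S\to Q$ that vanishes on $P'$ and is either surjective or injective on $P$.

If $f$ is surjective, then $S_f+aR$ contains $P$, $Q$ and $D$. It thus contains $K$ and equals $R$, so Lemma \ref{fr}\,(b) applies to $S_f$. If $f$ is injective on $P$, then $S_f\cap(D\oplus P)=0$. Replacing $S$ by $S_f$, we get $S\cap aR=0$.

\smallskip
\emph{Step 4: conclusion.} As $aR=aS+a^2S$, there is a principal $Y\subseteq aS$ on which $a$ is injective and such that $aR=aS\oplus aY$. As $S+aR+K=R$, there is an $L\subseteq K$ such that
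$$R=S\oplus aS\oplus aY\oplus L.$$
By comparability, we may assume that there is an isomorphism $j:Y_1\to L_1$ between summands of $Y$ and $L$, with $Y_1=Y$ or $L_1=L$. Let
$$T=S\oplus\{y+jy:y\in Y_1\}.$$
Then $aT=aS\oplus aY_1$. If $s+y+jy+as'+ay'=0$ with $s,s'\in S$ and $y,y'\in Y_1$, then the components in $L$ and $aY$ give $y=y'=0$, and hence $s=s'=0$. So $T$ is free for $a$.

If $L_1=L$, then $T+aT+a^2T=R$ and Lemma \ref{fr}\,(b) applies. If $Y_1=Y$, then $T\cong aT=aR$, and Lemma \ref{fr}\,(a) gives $[a,x]R\cong aR\oplus aR$.
\end{proof}

\begin{corollary}\label{sics}
Every element $a$ of a regular right self-injective ring $R$ can be written as
$$a=z+u[a,x]v$$
with $z\in Z(R)$ and $u,v,x\in R$. In particular, $R$ is centrally stable.
\end{corollary}

\begin{proof}
Theorem \ref{si} provides an embedding $\varphi:(a-z)R\to[a,x]R$. Write $\varphi(a-z)=[a,x]v$. The inverse of $\varphi$ on its image is left multiplication by some $u$, so $a-z=u[a,x]v$. Now use \eqref{crit}.
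\end{proof}

Corollary \ref{sics} applies to the maximal right ring of quotients of any right nonsingular ring, and to the endomorphism ring of any injective module modulo its Jacobson radical.

The next corollary covers matrix rings over division rings and, more generally, all irreducible continuous rings. It is a rank analogue of Stampfli's formula for the norm of an inner derivation \cite{S}. For ranks of commutators of matrices over fields, see \cite{GL}.

\begin{corollary}
Let $R$ be a prime regular right self-injective ring with a rank function $\rk$, normalized by $\rk 1=1$. Then, for every $a\in R$,
$$\max_{x\in R}\rk[a,x]=\min\Big\{1,\ 2\inf_{z\in Z(R)}\rk(a-z)\Big\}.$$
\end{corollary}

\begin{proof}
Subadditivity of the rank gives the upper bound. It is attained by Theorem \ref{si}, since $e$ is $0$ or $1$.
\end{proof}

\begin{example}
Self-injectivity cannot be omitted. The sequences of real quaternions in which all but finitely many terms are complex form a regular ring with center $\mathbb R^{\mathbb N}$. Its quotient by the finitely supported sequences is commutative, and the class of $(i,i,\dots)$ has no central lift.
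\end{example}

\section{Centrally Stable Separable $C^*$-Algebras}\label{s4}

We begin with two weakly central $C^*$-algebras that are not centrally stable. They display the two obstructions that appear in the main theorem.

\begin{example}\label{ex1}
Let $A$ consist of all $f\in C([0,1],M_2(\C))$ such that $f(0)$ is scalar. Let $L$ be the ideal of all $f\in A$ with $\|f(t)\|=o(t)$ as $t\to0$. The function $a(t)=te_{12}$ satisfies $[a,A]\subseteq L$, but $a\notin Z(A)+L$.
\end{example}

\begin{example}\label{ex2}
Let $A$ be the unitization of the compact operators on $\ell^2$. Let $L$ be the ideal of operators whose singular values are $o(1/n)$. Then $a=\mathrm{diag}(1,\frac12,\frac13,\dots)$ satisfies $[a,A]\subseteq L$, but $a\notin\C1+L$.
\end{example}

We first treat the phenomenon in Example \ref{ex1}. The next lemma is a quantitative relative of the Akemann--Pedersen theorem on central sequences \cite{AP}.

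\begin{lemma}\label{gap}
Let $B$ be a nonzero unital $C^*$-algebra. Suppose that $y_1,\dots,y_r\in B$ are self-adjoint contractions such that
\begin{equation}\label{egap}
\dist(b,\C1)\le r\max_{i\le r}\|[b,y_i]\|\quad\text{for all }b\in B.
\end{equation}
Then $B\cong M_n(\C)$ with $n\le(r+1)^{4r}$.
\end{lemma}

\begin{proof}
Condition \eqref{egap} says that the map $B/\C1\to B^r$, $b\mapsto([b,y_i])_i$, is bounded below by $1/r$. By the Hahn--Banach Theorem, so is its second adjoint. Thus \eqref{egap} holds for all $b\in B^{**}$. In particular, $B^{**}$ is a factor. The normal extension of an irreducible representation of $B$ is therefore an isomorphism $B^{**}\cong \mathrm B(H)$.

Fix $0\ne\xi\in H$. Let $p_j$ be the projection onto the span of the vectors $w\xi$, where $w$ is a word of length at most $j$ in $y_1,\dots,y_r$. Put $p_{-1}=0$ and $q_j=p_j-p_{j-1}$. As $y_i$ is self-adjoint, $q_jy_iq_k=0$ whenever $|j-k|>1$. Hence
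$$[p_j,y_i]=q_jy_iq_{j+1}-q_{j+1}y_iq_j.$$
It follows that $b=\frac1{4r+1}\sum_{j=0}^{4r}p_j$ satisfies $\|[b,y_i]\|\le\frac2{4r+1}$, so $\dist(b,\C1)<\frac12$. Since $b\xi=\xi$, the number $0$ is not an eigenvalue of $b$. Thus $p_{4r}=1$ and $\dim H\le(r+1)^{4r}$.
\end{proof}

\begin{proposition}\label{dec}
A centrally stable separable unital $C^*$-algebra $A$ is a finite direct product of $C^*$-algebras $B$, each satisfying one of the following conditions:
\begin{enumerate}
\item[{\rm (a)}] $Z(B)=\C1$, and $B$ has no finite-dimensional irreducible representations.
\item[{\rm (b)}] There is an $n$ such that $B/M\cong M_n(\C)$ for all maximal ideals $M$ of $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Z(A)=C(X)$ with $X$ compact and metrizable. For $t\in X$, let $A_t$ be the quotient of $A$ by the closed ideal generated by $\mathfrak m_t=\{z\in Z(A):z(t)=0\}$. Write $a(t)$ for the image of $a$ in $A_t$. Each $A_t$ is nonzero, since characters of $Z(A)$ extend to states of $A$. By Vesterstr\o m's theorem, $A$ is weakly central. So exactly one maximal ideal $M_t$ contains $\mathfrak m_t$, and these are all the maximal ideals of $A$.

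Let $x_1,x_2,\dots$ be a dense sequence in the set of self-adjoint contractions of $A$. We claim that, for some $r$, the elements $x_1(t),\dots,x_r(t)$ satisfy \eqref{egap} in $A_t$ for all $t$ outside a finite set $X_0$.

If not, there are distinct points $t_r$ and elements $b_r\in A_{t_r}$ with
$$\|b_r\|=\dist(b_r,\C1)=1\quad\text{and}\quad\|[b_r,x(t_r)]\|\to0\ \text{ for all }x\in A.$$
After passing to a subsequence, we may assume that the $t_r$ have pairwise disjoint neighborhoods. Multiplying lifts of the $b_r$ by central functions, we find contractions $a_r\in A$ with $a_r(t_r)=b_r$ and $a_r(t_s)=0$ for $s\ne r$. Put
$$a=\sum_r2^{-r}a_r,\qquad L=\{y\in A: 2^r\|y(t_r)\|\to0\}.$$
Then $L$ is an ideal containing $[a,A]$. However, $2^r\|(a-z)(t_r)\|\ge1$ for all $z\in Z(A)$ and all $r$, so $a\notin Z(A)+L$. This contradiction proves the claim.

Define $n(t)\in\mathbb N\cup\{\infty\}$ by $n(t)^2=\dim A/M_t$. By Lemma \ref{gap}, $A_t\cong M_{n(t)}(\C)$ and $n(t)\le(r+1)^{4r}$ for $t\notin X_0$. We show that the function $n$ is locally constant.

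If it is not, there are $t\in X$ and $t_j\notin X_0$ such that $t_j\to t$ and all $n(t_j)$ equal one integer $m\ne n(t)$. Let $\pi_j:A\to A_{t_j}\cong M_m(\C)$ be the quotient maps. By separability, a subsequence converges pointwise to a unital $*$-homomorphism $\pi:A\to M_m(\C)$. It vanishes on $\mathfrak m_t$. Inequality \eqref{egap} passes to the limit, so only scalars commute with $\pi(A)$. Hence $\pi$ is onto and $\ker\pi=M_t$. This gives $n(t)=m$, a contradiction.

The level sets of $n$ thus form a finite partition of $X$ into clopen sets, and the set where $n=\infty$ lies in $X_0$. Dividing this last set into single points yields the required decomposition.
\end{proof}

We turn to the phenomenon in Example \ref{ex2}. Let $J$ be an ideal of a separable unital $C^*$-algebra $A$, let $I$ be its closure, and fix a strictly positive $h\in I$. Let $\cC$ be the convex set of all $\varphi(h)$, where $\varphi:[0,\infty)\to[0,1]$ is continuous and vanishes near $0$.

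We say that $e'$ is a \emph{unit for} $e$ if $e'e=e$. The set $\cC$ contains an increasing sequential approximate unit of $I$ whose terms are eventually units for any given element of $\cC$. Note that
\begin{equation}\label{CJ}
\cC\subseteq J.
\end{equation}
Indeed, let $e'\in\cC$ be a unit for $e\in\cC$, and take $j\in J$ with $\|e'-j\|<1$. Then $1-e'+j$ is invertible and $(1-e'+j)e=je\in J$.

For $e,c\in\cC$, write $e\preceq_k c$ if there is a column $\eta\in I^k$ such that
$$\eta^*\eta=e\quad\text{and}\quad c\eta=\eta.$$
This relation persists if $k$ is increased. Also, if $e'\preceq_kc$ and $e'$ is a unit for $e$, then $e\preceq_kc$, as one sees by replacing $\eta$ with $\eta e^{1/2}$.

\begin{lemma}\label{bdd}
If there exist $c\in\cC$ and $k\ge1$ such that $e\preceq_kc$ for all $e\in\cC$, then $J=I$.
\end{lemma}

\begin{proof}
Take an approximate unit $(e_n)$ in $\cC$ with $e_{n+1}e_n=e_n$. Choose $\eta_n\in I^k$ with $\eta_n^*\eta_n=e_n$ and $c\eta_n=\eta_n$. We make these columns compatible by doubling their length.

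The contraction $y_n=\eta_n\eta_{n+1}^*\in M_k(I)$ satisfies $cy_n=y_n=y_nc$. Hence its unitary dilation
$$w_n=\begin{bmatrix}y_n&(1-y_ny_n^*)^{1/2}\\(1-y_n^*y_n)^{1/2}&-y_n^*\end{bmatrix}\in M_{2k}(A)$$
commutes with $c$. For $m<n$ we have $y_n\eta_{n+1}e_m=\eta_ne_m$ and $y_n^*y_n\eta_{n+1}e_m=\eta_{n+1}e_m$. Therefore
$$w_n\begin{bmatrix}\eta_{n+1}\\0\end{bmatrix}e_m=\begin{bmatrix}\eta_n\\0\end{bmatrix}e_m.$$
The columns $\zeta_n=w_1\cdots w_{n-1}\left[\begin{smallmatrix}\eta_n\\0\end{smallmatrix}\right]\in I^{2k}$ thus satisfy
$$\zeta_n^*\zeta_n=e_n,\qquad c\zeta_n=\zeta_n,\qquad\zeta_{n+1}e_m=\zeta_ne_m\quad(m<n).$$
Consequently, for each $y\in I$ the sequence $\zeta_ny$ converges to some $\zeta\in I^{2k}$. By \eqref{CJ},
$$y^*y=\zeta^*\zeta=\zeta^*c\zeta\in J.$$
So $J$ contains all positive elements of $I$.
\end{proof}

In the next theorem, products such as $AaI$ denote linear spans, without closure.

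\begin{theorem}\label{nc}
Let $J$ be a non-closed ideal of a separable unital $C^*$-algebra $A$, with closure $I$. Then there is a positive $a\in I$ such that
$$[a,A]\subseteq aI+Ia\quad\text{and}\quad a\notin AaI+IaA.$$
\end{theorem}

\begin{proof}
Let $x_1,x_2,\dots$ be dense in the unit ball of $A$. By polynomial approximation of the square root, there is a decreasing sequence $\delta_n\to0$ of positive numbers such that
$$\|[f,x]\|\le2\delta_n\ \implies\ \|[f^{1/2},x]\|\le2^{-n}$$
for all contractions $x$ and positive contractions $f$. We choose $e_n\in\cC$ such that
\begin{enumerate}
\item[{\rm (1)}] $e_{n+1}e_n=e_n$ and $\|e_nh-h\|\le1/n$,
\item[{\rm (2)}] $\|[e_n,x_i]\|\le\delta_n$ for $i\le n$,
\item[{\rm (3)}] $e_{n+1}\not\preceq_ne_n$.
\end{enumerate}
This can be done inductively. The convex hull of any tail of an approximate unit of $I$ contains elements that commute with a given finite subset of $A$ to any given accuracy \cite[Theorem 1]{Ar}. This provides (1) and (2). Given $e_n$, Lemma \ref{bdd} yields an $e\in\cC$ with $e\not\preceq_ne_n$. Taking $e_{n+1}$ to be also a unit for $e$ provides (3).

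Then $(e_n)$ is an approximate unit of $I$, and $\|[e_n,x]\|\to0$ for all $x\in A$. Set
$$a=\sum_{n=1}^\infty2^{-n}e_n.$$

We first show that $[a,x]\in aI+Ia$ for every $x\in A$, using the decomposition technique of \cite{Ar}. Put $e_0=0$ and $d_n=(e_n-e_{n-1})^{1/2}$. Since $\sum_{n\le m}d_n^2=e_m\le1$, every finite sum satisfies
\begin{equation}\label{sum}
\Big\|\sum_nd_ny_nd_n\Big\|\le\max_n\|y_n\|.
\end{equation}
The linear maps $D_m:A\to I$ given by
$$D_m(x)=xe_m-\sum_{n\le m}d_nxd_n=\sum_{n\le m}[x,d_n]d_n$$
therefore have norm at most $2$. By (2), $\sum_n\|[x_i,d_n]\|<\infty$ for each $i$. Hence $D_m(x)$ converges to an element $D(x)\in I$ for every $x\in A$.

We have $e_jd_n=0$ for $j\le n-2$ and $e_jd_n=d_n$ for $j\ge n+1$. So
$$ad_n=2^{-n}g_nd_n,\quad\text{where}\quad g_n=1+e_n+2e_{n-1}\ge1.$$
This gives $[a,d_nxd_n]=2^{-n}d_n[g_n,x]d_n=ad_ng_n^{-1}[g_n,x]d_n$, and therefore
$$[a,x]e_m=[a,xe_m]=[a,D_m(x)]+a\sum_{n\le m}d_ng_n^{-1}[g_n,x]d_n.$$
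As $\|[g_n,x]\|\to0$, \eqref{sum} shows that the last sum converges to some $y\in I$. Thus $[a,x]=[a,D(x)]+ay\in aI+Ia$.

Now suppose that $a=\sum_{i=1}^ku_iav_i$, where for each $i$ at least one of $u_i,v_i$ lies in $I$. For $n\ge 2$, let
$$r_n=\sum_{i=1}^ku_ia(1-e_{n-1})v_i.$$
We have $\|a(1-e_{n-1})\|\le2^{2-n}$, and $1-e_{n-2}$ is a unit for $1-e_{n-1}$. Hence
$$2^n\|r_n\|\le4\sum_{i=1}^k\|u_i(1-e_{n-2})\|\,\|(1-e_{n-2})v_i\|\longrightarrow0.$$
Fix $n\ge k$ with $\|r_n\|<2^{-n-1}$. Put $e=e_{n+1}$ and
$$g=2^{-n-1}1+\sum_{j\le n+1}2^{-j}e_j.$$
Then $ge^{1/2}=ae^{1/2}$, and $g-r_n$ is invertible. It follows that
$$e^{1/2}=(g-r_n)^{-1}(a-r_n)e^{1/2}=\sum_{i=1}^k(g-r_n)^{-1}u_ia\,\xi_i,$$
where $\xi_i=e_{n-1}v_ie^{1/2}$. So the column $\xi=(\xi_i)\in I^k$ satisfies $e_n\xi=\xi$ and $e\le\lambda\xi^*\xi$ for some $\lambda>0$. In particular, $e^{1/2}\in\overline{|\xi|A}$.

Let $\xi=v|\xi|$ be the polar decomposition over $A^{**}$. Then $\eta=ve^{1/2}$ lies in $\overline{\xi A}\subseteq I^k$, and it satisfies $\eta^*\eta=e$ and $e_n\eta=\eta$. Thus $e_{n+1}\preceq_ke_n$, which contradicts (3).
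\end{proof}

\begin{corollary}
A separable $C^*$-algebra has a non-closed ideal if and only if one of its homomorphic images has a nonzero central nilpotent element.
\end{corollary}

\begin{proof}
Given a non-closed ideal, apply Theorem \ref{nc}, in the unitization if necessary. Modulo $AaI+IaA$, the element $a$ is nonzero, is central, and has square zero. Conversely, if all ideals are closed, then every homomorphic image is isomorphic to a $C^*$-algebra.
\end{proof}

We can now assemble the main theorem. In its statement, $N=A$ if there are no finite-dimensional irreducible representations, and the zero algebra counts as an empty product.

\begin{theorem}\label{main}
Let $A$ be a separable unital $C^*$-algebra, and let $N$ be the intersection of the kernels of its finite-dimensional irreducible representations. The following conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $A$ is centrally stable.
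\item[{\rm (ii)}] $A$ is weakly central, $A/N$ is a finite direct product of homogeneous $C^*$-algebras, and every ideal of $A$ contained in $N$ is closed.
\item[{\rm (iii)}] Condition {\rm (ii)} holds with some closed ideal $N'$ in place of $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii). Weak centrality follows from Vesterstr\o m's theorem. The other two assertions can be checked on each factor of a finite direct product. We may therefore assume that $A$ satisfies (a) or (b) of Proposition \ref{dec}.

In case (a), $N=A$ and every proper ideal has zero intersection with $Z(A)$. In case (b), $N$ is the intersection of all maximal ideals, so $N\cap Z(A)=0$. Moreover, $A/N$ embeds in a product of copies of $M_n(\C)$, so its irreducible representations have dimension at most $n$. Their kernels are then maximal ideals, and the dimension is exactly $n$. Thus $A/N$ is homogeneous.

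Suppose $J\subseteq N$ is a non-closed ideal of $A$. Its closure $I$ is proper, so in both cases $I\cap Z(A)=0$. Let $a$ be as in Theorem \ref{nc}, and put $L=AaI+IaA\subseteq I$. Since $[a,A]\subseteq L$, there is a $z\in Z(A)$ with $a-z\in L$. But then $z\in I\cap Z(A)=0$, so $a\in L$, a contradiction.

(ii)$\implies$(iii). Trivial.

(iii)$\implies$(i). Let $J$ be an ideal of $A$ and let $[a,A]\subseteq J$. By Example \ref{hom}, $A/N'$ is centrally stable. By Vesterstr\o m's theorem, its center is the image of $Z(A)$. Hence
$$a=z+j+a'\quad\text{with}\quad z\in Z(A),\ j\in J,\ a'\in N'.$$
Now $[a',A]\subseteq J\cap N'$, and this ideal is closed. A second application of Vesterstr\o m's theorem gives $a'\in Z(A)+(J\cap N')$. Thus $a\in Z(A)+J$.
\end{proof}

Separability is essential. By Calkin's theorem, $\mathrm B(\ell^2)$ is centrally stable, although it has non-closed ideals and no finite-dimensional irreducible representations.

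For the standard classes of $C^*$-algebras, the theorem becomes explicit. We will use the following consequence of the Baire Category Theorem: the union of a strictly increasing sequence of closed ideals is never closed.

\begin{corollary}
A separable $C^*$-algebra of type {\rm I} is centrally stable if and only if it is the direct product of a commutative $C^*$-algebra and finitely many unital homogeneous $C^*$-algebras.
\end{corollary}

\begin{proof}
Such products are centrally stable by Example \ref{hom}. For the converse, first let $A$ be unital. It suffices to show that $N=0$.

The closed ideals inside $N$ satisfy the ascending chain condition. So, if $N\ne0$, it has a simple quotient, which is the algebra of compact operators on some Hilbert space $H$. The preimage of the finite rank operators is an ideal of $A$ contained in $N$. It is therefore closed, and $\dim H<\infty$. The representation of $N$ on $H$ extends to $A$, contrary to the definition of $N$.

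If $A$ is non-unital, then it is the kernel of a character of its unitization. This character factors through a commutative factor of the unitization, and the result follows.
\end{proof}

Below, a \emph{trace} is a lower semicontinuous trace $\tau:A_+\to[0,\infty]$, and $d_\tau(b)=\lim_m\tau(b^{1/m})$. Let $A$ be exact and $\mathcal Z$-stable, where $\mathcal Z$ is the Jiang--Su algebra. Then $A$ has no finite-dimensional irreducible representations. It also has \emph{strict comparison}: if $b,c\in M_k(A)_+$, $0<\lambda<1$, and $d_\tau(b)\le\lambda d_\tau(c)$ for all traces $\tau$, then for each $\varepsilon>0$ there is a $y\in M_k(A)$ with $(b-\varepsilon)_+=y^*cy$. See \cite[Theorem 4.5]{R}, \cite[Theorem 4.4 and Proposition 6.2]{ERS}, and \cite[Remark 2.29]{BK}.

\begin{corollary}
A separable, unital, exact, $\mathcal Z$-stable $C^*$-algebra $A$ is centrally stable if and only if the following conditions hold:
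\begin{enumerate}
\item[{\rm (a)}] $A$ is weakly central.
\item[{\rm (b)}] The closed ideals of $A$ satisfy the ascending chain condition.
\item[{\rm (c)}] Every trace is bounded on the set of positive contractions on which it is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main}, we must show that all ideals of $A$ are closed exactly when (b) and (c) hold. If all ideals are closed, then (b) holds. Moreover, each trace is then a positive linear functional on its ideal of definition, which is a $C^*$-algebra. This gives (c).

Assume (b) and (c). Let $J$ be an ideal, with $I$ and $\cC$ as before. By (b), some $c'\in\cC$ generates $I$ as a closed ideal. If a trace is finite at $c'$, then its ideal of definition meets $I$ in a dense ideal. By \eqref{CJ} the trace is finite on $\cC$, and by (c) it is bounded there.

It follows that there is an integer $k\ge2$ such that
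$$\tau(e)\le(k-1)\tau(c')\quad\text{for all traces $\tau$ and all }e\in\cC.$$
Otherwise, after rescaling, there would be traces $\tau_n$ with $\tau_n(c')\le2^{-n}$ and $\sup\tau_n(\cC)\ge2^n$. Their sum would be finite at $c'$ and unbounded on $\cC$.

Let $c\in\cC$ be a unit for $c'$. Given $e\in\cC$, take a unit $e'\in\cC$ for $e$ and a unit $e''\in\cC$ for $e'$. Then
$$d_\tau(e')\le\tau(e'')\le\tfrac{k-1}{k}\,d_\tau(c'\otimes1_k).$$
By strict comparison, $(e'-\frac12)_+=y^*c'y$ for some column $y\in A^k$. The column $\eta=\sqrt2\,(c')^{1/2}ye^{1/2}$ satisfies $\eta^*\eta=e$ and $c\eta=\eta$. Thus $e\preceq_kc$ for all $e\in\cC$, and $J=I$ by Lemma \ref{bdd}.
\end{proof}

\begin{remark}
Theorem \ref{tens} fails for completed tensor products. Let $B$ be a simple, separable, unital, infinite-dimensional $C^*$-algebra. Both $C[0,1]$ and $B$ are centrally stable, and so is their algebraic tensor product. Its completion $C([0,1],B)$ has no finite-dimensional irreducible representations, and it has a strictly increasing sequence of closed ideals. By Theorem \ref{main}, it is not centrally stable.
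\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} C. A. Akemann, G. K. Pedersen, Central sequences and inner derivations of separable $C^*$-algebras, \emph{Amer. J. Math.} 101 (1979), 1047--1061.

\bibitem{AG} R. J. Archbold, I. Gogi\'c, The centre-quotient property and weak centrality for $C^*$-algebras, \emph{Int. Math. Res. Not.} (2022), 1173--1216.

\bibitem{Ar} W. Arveson, Notes on extensions of $C^*$-algebras, \emph{Duke Math. J.} 44 (1977), 329--355.

\bibitem{BS} A. F. Ber, F. A. Sukochev, Commutator estimates in $W^*$-algebras, \emph{J. Funct. Anal.} 262 (2012), 537--568.

\bibitem{Be} S. K. Berberian, The center of a corner of a ring, \emph{J. Algebra} 71 (1981), 515--523.

\bibitem{BK} E. Blanchard, E. Kirchberg, Non-simple purely infinite $C^*$-algebras: the Hausdorff case, \emph{J. Funct. Anal.} 207 (2004), 461--513.

\bibitem{BG} M. Bre\v sar, I. Gogi\'c, Centrally stable algebras, \emph{J. Algebra} 537 (2019), 79--97. Results are numbered as in arXiv:1905.01463.

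\bibitem{C} J. W. Calkin, Two-sided ideals and congruences in the ring of bounded operators in Hilbert space, \emph{Ann. of Math.} 42 (1941), 839--873.

\bibitem{ERS} G. A. Elliott, L. Robert, L. Santiago, The cone of lower semicontinuous traces on a $C^*$-algebra, \emph{Amer. J. Math.} 133 (2011), 969--1005.

\bibitem{F} J. M. G. Fell, The structure of algebras of operator fields, \emph{Acta Math.} 106 (1961), 233--280.

\bibitem{G1} K. R. Goodearl, Centers of regular self-injective rings, \emph{Pacific J. Math.} 76 (1978), 381--395.

\bibitem{G2} K. R. Goodearl, \emph{Von Neumann Regular Rings}, 2nd ed., Krieger, 1991.

\bibitem{GL} R. M. Guralnick, C. Lanski, The rank of a commutator, \emph{Linear Multilinear Algebra} 13 (1983), 167--175.

\bibitem{M} B. Magajna, On weakly central $C^*$-algebras, \emph{J. Math. Anal. Appl.} 342 (2008), 1481--1484.

\bibitem{R} M. R\o rdam, The stable and the real rank of $\mathcal Z$-absorbing $C^*$-algebras, \emph{Internat. J. Math.} 15 (2004), 1065--1084.

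\bibitem{S} J. G. Stampfli, The norm of a derivation, \emph{Pacific J. Math.} 33 (1970), 737--747.

\bibitem{V} J. Vesterstr\o m, On the homomorphic image of the center of a $C^*$-algebra, \emph{Math. Scand.} 29 (1971), 134--136.

\end{thebibliography}

\end{document}
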